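\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs,natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\textsc{Rev}}
\newcommand{\Wel}{\textsc{Wel}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Calibrated Click-Through Auctions with Private Values:\\ Optimality in Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study information design in a click-through auction in which the bidders privately know their values per click and the seller privately knows the click-through rates. The auction is fixed: it is a second-price auction on bid times score, with no reserve price. The seller chooses only the scores. They may depend on the bids, but they must be calibrated at every bid profile.

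We show that in a large market this instrument is almost as powerful as unrestricted mechanism design. For every incentive compatible and individually rational mechanism, there is a calibrated policy that is truthful in dominant strategies and nearly matches both its revenue and its welfare. In particular, calibrated scores nearly attain Myerson's optimal revenue. Values are independent and bounded, but need not be regular or identically distributed. Click-through rates may be asymmetric and correlated, provided that no bidder is often among the best matches. In symmetric environments, the fraction of the optimal revenue tends to one as the number of bidders grows, uniformly over all priors on the click-through rates. Independent signals, and signals that ignore the bids, can each lose a constant fraction in markets of any size.
\end{abstract}

\section{Introduction}

An advertising platform ranks each ad by its bid times a predicted click-through rate, and charges the winner the lowest bid that would still have won. The predictions come from the platform's own data and models, and they move both the allocation and the price. A basic standard to which they can be held is \emph{calibration}: among the impressions on which an ad receives the score $s$, its average click-through rate should be $s$.

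\citet{BDPZ} asked what a seller can achieve under this standard. They showed that when the values per click are known and the environment is symmetric, correlated calibrated scores extract nearly the full surplus. They obtained partial results for two asymmetric bidders, and they closed with an open question: what happens when the bidders have private information too?

With private values, the benchmark is the optimal auction of \citet{Myerson}. That auction withholds the item from low bidders, ranks the others by nonlinear virtual values, and pools types when the distributions are irregular. The click-through auction has none of these features. We ask whether calibrated predictions can supply them.

In the model of \citet{BDPZ}, the seller tailors the information structure to the values. When these are private, she can tailor it to the bids, which in practice stay in place over many impressions. We therefore let the seller commit to an information structure for each bid profile. Each of these structures must be calibrated on its own, and the bidders must want to bid truthfully.

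We begin with two restricted classes of policies. Proposition~\ref{prop:ind} shows that independent signals can lose half of the optimal revenue. Proposition~\ref{prop:blind} shows that signals that ignore the bids can lose a twelfth of it, even if they are not required to be calibrated. Neither loss shrinks as the market grows.

Our main result, Theorem~\ref{thm:main}, shows that the loss vanishes once both restrictions are removed. Suppose that every bidder is only rarely among the best matches for an impression, and that every value distribution puts some mass near the top of its support. Then calibrated scores come arbitrarily close to the whole revenue--welfare frontier of Bayesian mechanism design. Calibration and truthfulness hold exactly, at every bid profile. No symmetry is needed. For symmetric environments, Corollary~\ref{cor:sym} needs nothing from the prior on the click-through rates except that the number of bidders be large. This is a private-value counterpart of the full extraction theorem of \citet{BDPZ}.

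The theorem does not follow from competition alone. A market with many advertisers may have only one or two relevant ads per impression. The winner then keeps a substantial information rent, and full disclosure may earn nothing at all.

The construction distorts only a few scores on each impression. A small random \emph{crowd} of bidders receives slightly inflated scores, so that its bids act as a reserve price. The best matches receive deflated scores, chosen so that they are ranked and charged according to their virtual values. Each bidder is distorted only rarely, so a small fraction of the impressions suffices to restore calibration for all bidders at once. The difficulty is that the required corrections depend on the bids, and could therefore be manipulated. We place them below two high bids of the crowd, where they affect neither the winner nor the price. We also apply the distortion only when the crowd contains two such bids, so that there is room for the corrections at every bid profile.

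The result is asymptotic, with a slow polynomial rate that we have not optimized. It concerns a single slot, and it does not identify the optimal policy in small markets. Section~\ref{sec:beyond} shows that neither of its two hypotheses can be dropped.

\subsection{Related Literature}

The click-through auction was analyzed by \citet{EOS} and \citet{Varian}, and the calibration constraint is that of \citet{FV}. The closest work after \citet{BDPZ} is \citet{CLXZ}, who introduce private values with scores that do not depend on the bids. They give an approximation scheme for a constant number of bidders. For two symmetric bidders they give a simple policy, which earns a $0.995$ fraction of the best policy in their class when values are uniform, and they ask for constructions with more bidders. Our benchmark is the best of all mechanisms, and Proposition~\ref{prop:blind} shows that their class cannot reach it. We borrow from them the idea of setting aside a little probability to repair calibration. They use it to absorb rounding errors, in a setting where the repair raises no incentive problem.

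\citet{DTWZ} characterize optimal calibrated signals in a symmetric per-impression auction with known values. Like us, they pool high and low click outcomes in order to raise the second-highest bid. \citet{BBX} and \citet{LTWZ} obtain full or almost full extraction through private signals in second-price auctions, and \citet{BHMSW} study independent signals. In these results the bidders have no private information beyond what the seller gives them. Letting the signal depend on a report follows \citet{KMZL} and \citet{CS}.

Another literature raises revenue by changing the auction, through squashing \citep{LP}, or through reserve prices and rankings modeled on virtual values \citep{RGKK,TLB,BCKKK}. These rankings are not required to come from calibrated predictions. The use of a competitor's bid in place of a reserve price goes back to \citet{BK} and \citet{DRY}. Finally, \citet{MM} study calibration among the ads that are actually shown, a different requirement to which we return in the conclusion.

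\section{Model}

There are $n$ bidders and one slot. Bidder $i$ has a private value per click $v_i\in[0,1]$ with distribution $F_i$. The vector of click-through rates (CTRs) $r\in[0,1]^n$ is drawn from a prior $G$ with finite support, and is observed only by the seller. The values are independent of each other and of $r$. We write $r_{(k)}$ for the $k$-th highest CTR.

The common range of the values is a normalization. If $v_i\in[0,\bar v_i]$, divide $v_i$ by $\bar v_i$, and multiply bidder $i$'s CTR and score by $\bar v_i/W$, where $W$ is the largest possible value of $\max_j\bar v_jr_j$. This preserves rankings and calibration, and divides all payoffs by $W$.

\paragraph{Auction Mechanics}
The bidders submit bids $b\in[0,1]^n$. The seller then observes $r$ and draws scores $s\in[0,1]^n$. The bidder $i$ with the largest product $b_is_i$ wins, with ties broken uniformly. She receives a click with probability $r_i$ and pays
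\[
\max_{j\ne i}\, b_js_j/s_i
\]
per click, or zero if $s_i=0$. There is no reserve price, and the slot is always filled.

\paragraph{Calibration}
An \emph{information structure} is a finitely supported joint distribution of $(r,s)$ in which $r$ has distribution $G$. The \emph{bias} of bidder $i$ at the score $\sigma$ is
\[
\E\big[(r_i-\sigma)\one\{s_i=\sigma\}\big].
\]
The structure is \emph{calibrated} if all biases are zero, that is, if $\E[r_i\mid s_i]=s_i$. It is \emph{independent} if $\E[r_i\mid s]=\E[r_i\mid s_i]$ for all $i$. Full disclosure ($s=r$) and no disclosure ($s=\E[r]$) have both properties.

\paragraph{Information Policies}
A \emph{policy} $x$ specifies an information structure $x_b$ for every bid profile $b$. It is \emph{calibrated} if every $x_b$ is calibrated. It is \emph{truthful} if bidding $v_i$ maximizes bidder $i$'s expected utility for all $v_i$ and $b_{-i}$. It is \emph{bid-independent} if $x_b$ does not depend on $b$, in which case it is truthful. We write $\Rev(x)$ and $\Wel(x)$ for the expected revenue and the expected value of the clicks under truthful bidding. Biases and utilities are linear in the policy, so a mixture of truthful calibrated policies is truthful and calibrated.

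\paragraph{The Benchmark}
A \emph{mechanism} is any Bayesian incentive compatible and interim individually rational direct mechanism for selling the slot. It may condition on $r$, leave the slot empty, and use arbitrary transfers. The \emph{optimal revenue} is the supremum of $\Rev(M)$ over all mechanisms $M$.

\paragraph{Large vs.\ Small Markets}
Rank the bidders by CTR, breaking ties uniformly at random, and call the first $m$ of them the \emph{top $m$}. We measure the size of the market by
\[
\delta_m=\max_i\ \Pr[\,i\text{ is in the top }m\,].
\]
The market is large when $\delta_m$ is small. The environment is \emph{symmetric} if the values are identically distributed and the CTRs are exchangeable, and then $\delta_m=m/n$ for $m\le n$. An example is the \emph{$k$-match market}, in which $k$ uniformly chosen bidders have CTR $1$ and all others have CTR $0$.

\section{Restricted Information Policies}

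We first show that market size does not help a seller who is confined to either of two natural classes of policies.

\subsection{Independent Signals}

\begin{proposition}[Independent Signals]\label{prop:ind}
In the $1$-match market with all values equal to $1$, a calibrated policy whose structures are independent earns at most half of the optimal revenue, for every $n\ge 2$.
\end{proposition}

\begin{proof}
The optimal revenue is $1$. Independence and calibration give $\E[r_i\mid s]=s_i$. Given $s$, the expected payment is therefore the second-highest product $b_js_j$, which is at most $\frac12\sum_js_j$. Finally, $\E\sum_js_j=\E\sum_jr_j=1$.
\end{proof}

\subsection{Bid-Independent Signals}

\begin{proposition}[Bid-Independent Signals]\label{prop:blind}
Consider the $2$-match market in which each value is $1$ with probability $1/3$ and $1/2$ otherwise. A bid-independent policy, calibrated or not, earns at most $11/12$ of the optimal revenue, for every $n\ge2$.
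\end{proposition}

\begin{proof}
Double the values, so that they are $1$ or $2$. Offering the price $2$ to one matched bidder, and then the price $1$ to the other, earns $12/9$.

Now condition on $r$, on $s$, and on the values of the unmatched bidders. Let $T$ be the largest product among the unmatched bidders, or zero if there are none. Call the matched bidders $1$ and $2$, with $s_2\ge s_1$. We may assume $s_2>0$, since otherwise the revenue is zero.

If $T>s_2$, a matched bidder with value $1$ never wins, and the revenue is at most $2\cdot\frac59$. If $T\le s_2$ and $s_2>2s_1$, bidder $1$ never wins and bidder $2$ pays at most $1$. In the remaining case, $T\le s_2$ and $y=s_2/s_1\in[1,2]$. At the value profiles $(1,1)$, $(1,2)$, $(2,1)$ and $(2,2)$, the price is at most $1$, $1$, $y$ and $2/y$. The revenue is thus at most $(4+2+2y+2/y)/9\le 11/9$.
\end{proof}

\section{Correlated Policies in Large Markets}

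\subsection{A First Example: Building a Reserve Price}

Consider the $1$-match market with values uniform on $[0,1]$. The optimal mechanism offers the price $1/2$ to the matched bidder and earns $1/4$. Full disclosure earns nothing, and no disclosure earns at most $1/n$.

Fix an integer $1\le m\le(n-1)/4$ and let $\eta=\sqrt{m/(n-1)}$. Consider the following scores, where all scores not listed are zero.

\begin{center}
\begin{tabular}{c|c|l}
\toprule
probability & matched bidder & unmatched bidders\\\hline
$1-\eta$ & $2\alpha$ & $\alpha$ for a random crowd of $m$ of them\\
$\eta$ & $\alpha$ & $2\alpha$ for each, with probability $y$\\
\bottomrule
\end{tabular}
\end{center}

By symmetry, the structure is calibrated if
\[
\eta(1-\alpha)=(1-\eta)m\alpha
\qquad\text{and}\qquad
(1-\eta)(1-2\alpha)=2\alpha\eta(n-1)y.
\]
The first equation gives $\eta/m\le\alpha\le1/2$, and the second then gives $0\le y\le1/2$.

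In the first row, the matched bidder faces the price $w/2$, where $w$ is the highest bid in the crowd. The revenue is therefore at least
\[
(1-\eta)\,\E\Big[\frac w2\Big(1-\frac w2\Big)\Big]
=\frac{1-\eta}{4}\Big(1-\frac{2}{(m+1)(m+2)}\Big),
\]
which is $1/4-O(n^{-2/5})$ for $m=\lceil n^{1/5}\rceil$.

The second row is rare, yet it repairs the bias of every bidder. With several relevant bidders, Proposition~\ref{prop:blind} shows that the first row must depend on the bids. The repair then depends on the bids as well, and it has to be kept from affecting incentives.

\subsection{Optimal Information Policy}

\begin{theorem}[Optimality in Large Markets]\label{thm:main}
Let $0<\eps<1/14$, and suppose that $\Pr[v_i>1-\eps]\ge q>0$ for all $i$. Let $m=2\lceil\ln(2/\eps)/q\rceil$, and suppose that
\[
\delta_m\le\frac{\eps^6}{8m^2}.
\]
Then for every mechanism $M$ there is a truthful calibrated policy $x$ with
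\[
\Rev(x)\ge\Rev(M)-14\eps
\qquad\text{and}\qquad
\Wel(x)\ge\Wel(M)-14\eps .
\]
\end{theorem}

We fix a weight $\lambda\in[0,1]$ and construct a policy that nearly maximizes the \emph{objective} $\lambda\Rev+(1-\lambda)\Wel$. A reader interested only in revenue can take $\lambda=1$.

Let $\hat v_i$ be the largest multiple of $\eps$ strictly below $v_i$, with $\hat v_i=0$ if $v_i=0$. Let $Z_i$ be the finite support of $\hat v_i$. The first building block is Myerson's ironing for the rounded values. Rounding arguments of this kind are standard \citep[see][]{DHP}, and we include a proof in Appendix~\ref{app}.

\begin{lemma}[Virtual Values]\label{lem:virtual}
There are nondecreasing functions $\varphi_i:Z_i\to\mathbb R$ with $\varphi_i(z)\le z$ and the following properties.
\begin{enumerate}
\item[(a)] If $z$ is the smallest point of $Z_i$ at which $\varphi_i$ exceeds some given number, then
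\[
\E\big[(\lambda z+(1-\lambda)\hat v_i)\one\{\hat v_i\ge z\}\big]=\E\big[\varphi_i(\hat v_i)\one\{\hat v_i\ge z\}\big].
\]
\item[(b)] The objective of every mechanism is at most $\E[\Phi]+\eps\,\E[r_{(1)}]$, where $\Phi=\max_ir_i\varphi_i(\hat v_i)^+$.
\end{enumerate}
\end{lemma}

Our goal is a truthful calibrated policy with objective at least $\E[\Phi]-12\eps$.

\paragraph{Parameters}
Set
\[
\alpha=\frac{\eps^2}{2m},\qquad \delta=\frac{\eps^2\alpha^2}{2}=\frac{\eps^6}{8m^2}.
\]
Choose a number $Q\in[0,1]$ and an event $S$ of probability exactly $\eps$ such that $r_{(1)}\ge Q$ on $S$ and $r_{(1)}\le Q$ outside $S$. An independent coin splits the atom at $Q$ if necessary. If $Q\le3\eps$, then $\E[\Phi]\le\E[r_{(1)}]\le4\eps$, and full disclosure meets our goal. We therefore assume $Q>3\eps$, and set $A=Q-\eps$. Let
\[
\pi_j=\Pr[\,j\text{ is ranked first}\mid S\,]\le\delta/\eps .
\]

Let $u$ be the smallest number such that $\Pr[r_i\le u]\ge2\eps$ for all $i$. By minimality, some bidder $i$ has $\Pr[r_i<u]\le2\eps$. She is in the top $m$ whenever $r_i\ge u>r_{(m)}$. Hence
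\begin{equation}\label{eq:u}
\Pr[r_{(m)}<u]\le2\eps+\delta .
\end{equation}

\paragraph{The Crowd and the Three Modes}
The seller samples $m$ bidders independently from $\pi$, and independently of everything else. The set $C$ of sampled bidders is the \emph{crowd}, so that $\Pr[j\in C]\le m\pi_j$. A bid is \emph{high} if it exceeds $1-\eps$. The crowd is \emph{active} if at least two of its members place high bids.

On $S$, the seller is in \emph{donor mode}. Outside $S$, an independent coin puts her in \emph{correction mode} with probability $\alpha$, and in \emph{main mode} otherwise. We call the CTRs, the ranking, the crowd and the mode together a \emph{draw}. The draw does not depend on the bids. Each mode has default scores and one kind of exception.

\begin{center}
\begin{tabular}{l|c|c|l}
\toprule
mode & $j\in C$ & $j\notin C$ & exception\\\hline
main & $\max\{r_j,\alpha\}$ & $r_j$ & contenders (Lemma~\ref{lem:scores})\\
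correction & $\max\{r_j,A\}$ & $r_j$ & bidders with $r_j\le u$ (Lemma~\ref{lem:cal})\\
donor & $r_j$ & $r_j$ & the first-ranked bidder (Lemma~\ref{lem:cal})\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Priorities in Main Mode}
Let $U_j$ be bidder $j$'s default score in main mode, and let
\[
a=\max\{(1+\eps)r_{(m)},\ \alpha\}.
\]
Bidder $j$ is a \emph{contender} if $r_j>a$. Every contender is in the top $m$. A draw is \emph{regular} if it is in main mode, $r_{(m)}\ge u$, $a\le Q-2\eps$, and the crowd contains no contender. In a main-mode draw that is not regular, the seller uses the scores $U$.

Fix a regular draw and let $L_j=\min\{U_j,a\}$. A contender has $L_j=a$ and $U_j=r_j$, and every other bidder has $L_j=U_j$.

For a bid $b_j$, let $g_j(b_j)=\varphi_j(z)^+$, where $z$ is the largest point of $Z_j$ strictly below $b_j$. Let $g_j(b_j)=0$ if there is no such point. The function $g_j$ is nondecreasing and left-continuous, and takes finitely many values. It satisfies $g_j(b_j)\le b_j$, and $g_j(v_j)=\varphi_j(\hat v_j)^+$ almost surely.

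For each contender with $r_j>3\eps$, choose a weight $c_j\in[r_j-3\eps,\,r_j-2\eps]$. Choose the weights generically, so that the functions $c_jg_j$ of different bidders share no positive value. Set
\[
h_j(b_j)=c_jg_j(b_j)\,\one\{c_jg_j(b_j)>a\},
\]
and set $h_j\equiv0$ for all remaining bidders. The \emph{priority} of bidder $j$ is
\[
\psi_j(b)=
\begin{cases}
\max\{L_jb_j,\ h_j(b_j)\}&\text{if the crowd is active,}\\
U_jb_j&\text{otherwise.}
\end{cases}
\]
In both cases,
\begin{equation}\label{eq:sandwich}
L_jb_j\le\psi_j(b)\le U_jb_j .
\end{equation}
The \emph{priority rule} gives the slot to a bidder of highest priority, with ties broken uniformly. It charges her the \emph{critical bid} per click: the largest bid at which, given $b_{-i}$, her priority would not be strictly highest.

The next lemma shows that the click-through auction can run this rule. Prices are immaterial for bidders with CTR zero, and we ignore them.

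\begin{lemma}[Scores from Priorities]\label{lem:scores}
In every regular draw the priority rule is truthful. For every $b$ there are scores $s$, with $L_j\le s_j\le U_j$ for all $j$, such that:
\begin{enumerate}
\item[(a)] the click-through auction has the same allocation and price as the priority rule;
\item[(b)] $s_j=U_j$ unless the crowd is active and $j$ is a contender, in which case $b_js_j\le Q-2\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: The priority rule is truthful.}
Fix $i$ and $b_{-i}$, and let
\[
D(\beta)=\psi_i(\beta,b_{-i})-\max_{j\ne i}\psi_j(\beta,b_{-i}).
\]
If $i\notin C$, her bid does not affect whether the crowd is active. If $i\in C$, her priority is always $U_i\beta$. A high bid may then activate the crowd, but by \eqref{eq:sandwich} this can only lower the other priorities. In both cases $D$ is nondecreasing and left-continuous, with $D(0)\le0$. Hence $D>0$ exactly on $(p,1]$, where $p$ is the critical bid.

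When the crowd is active, a positive value of $h_i$ exceeds every $L_jb_j$ and differs from every value of $h_j$, so it cannot produce a tie. At a zero of $D$, the priority of $i$ is therefore $L_i\beta$ or $U_i\beta$. If $r_i>0$, it is strictly larger at every higher bid, so the only possible zero of $D$ is $p$. Thus $i$ loses below $p$, wins above $p$, and pays $p$ whenever she wins. This is truthful.

\medskip\noindent\emph{Step 2: Inactive crowds and ties.}
If the crowd is inactive at $b$, take $s=U$. The crowd remains inactive when the winner lowers her bid, so the auction price is a zero of $D$ and equals $p$.

If the crowd is active and the highest priority is tied, then all $h_j(b_j)$ are zero. Take $s=L$. The auction has the same tie, and the winner pays $b_i=p$. Each contender has $b_js_j\le a\le Q-2\eps$.

\medskip\noindent\emph{Step 3: An active crowd and a unique winner $i$.}
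Here $p<b_i$. Also $p>0$, because some other crowd member has priority at least $(1-\eps)\alpha$ whatever $i$ bids. Let
\[
T=\max_{j\ne i}L_jb_j,\qquad t=\max\{T,\ L_ip\}\le a .
\]
We apply \eqref{eq:sandwich} first at bids just above $p$, where $D>0$, and then at $p$, where $D\le0$. This gives
\[
T\le U_ip\qquad\text{and}\qquad L_ip\le\max_{j\ne i}U_jb_j .
\]
Set $s_i=t/p$, and $s_j=L_j$ for $j\ne i$, with one exception. If $t>T$, take the first bidder $j\ne i$ with $U_jb_j\ge t$ and set $s_j=t/b_j$. By the two inequalities, every score lies between $L$ and $U$. In particular, every bidder who is not a contender has the score $U_j$. The highest product among the losers is $t$, and $b_is_i>t$. So $i$ wins and pays $t/s_i=p$.

It remains to bound the products of the contenders. A loser's product is at most $t\le a\le Q-2\eps$. If the winner is a contender with $s_i=a$, the same bound holds. Otherwise $s_i=T/p>a$. For bids $\beta$ just above $p$, the crowd is still active and $i$ wins although $a\beta<T$. Hence $c_i\beta\ge h_i(\beta)>T$. Letting $\beta$ decrease to $p$ gives $s_i\le c_i\le r_{(1)}-2\eps\le Q-2\eps$.
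\end{proof}

In regular draws the seller uses the scores of Lemma~\ref{lem:scores}. These overstate the CTRs of the crowd and understate those of the contenders. The other two modes undo both effects.

\begin{lemma}[Restoring Calibration]\label{lem:cal}
The exceptions in donor mode and correction mode can be chosen so that the policy is calibrated and truthful.
\end{lemma}

\begin{proof}
Fix a bid profile $b$ and a bidder $i$. A score equal to $r_i$ contributes nothing to any bias. So far, $s_i$ differs from $r_i$ only when $i$ is raised to $\alpha$ or $A$ as a crowd member, or lowered as a contender. We cancel these contributions in turn.

\medskip\noindent\emph{Step 1: The crowd.}
Raising $i$ in main mode creates a negative bias at $\alpha$. Raising her in correction mode creates a negative bias at $A$. Neither depends on $b$, and each has absolute value at most
\[
\alpha\Pr[i\in C]\le\alpha m\pi_i=\eps^2\pi_i/2 .
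\]
The event that $S$ occurs and $i$ is ranked first has probability $\eps\pi_i$. On this event $r_i-\alpha\ge r_i-A\ge\eps$. There we give her the score $\alpha$ with a suitable probability of at most $1/2$, and the score $A$ with a suitable probability of at most $1/2$. This cancels both biases exactly, and it does not depend on the bids.

\medskip\noindent\emph{Step 2: The contenders.}
Let $\theta$ be the probability that the crowd is active and does not contain $i$. Let $X$ be the event that the draw is regular, the crowd is active, and $i$ is a contender. On $X$, bidder $i$ is in the top $m$ and outside the crowd. The crowd is independent of the ranking, so $\Pr[X]\le\delta\theta$. The biases still to be cancelled are
\[
e(\sigma)=\E\big[(r_i-\sigma)\one_X\one\{s_i=\sigma\}\big]\ge0,
\qquad\text{with}\qquad\sum_\sigma e(\sigma)\le\delta\theta .
\]
If $\theta=0$ there is nothing to do. Otherwise, note that in a regular draw
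\[
a-u\ \ge\ a-r_{(m)}\ \ge\ \frac{\eps a}{1+\eps}\ \ge\ \frac{\eps\alpha}{2}.
\]
By Lemma~\ref{lem:scores}, each of the finitely many $\sigma$ with $e(\sigma)>0$ therefore satisfies
\begin{equation}\label{eq:sigma}
\sigma\ge u+\eps\alpha/2\qquad\text{and}\qquad b_i\sigma\le Q-2\eps .
\end{equation}

Let $Y$ be the event that the seller is in correction mode, $r_i\le u$, and the crowd is active and does not contain $i$. The event that $r_i\le u$ and $S$ does not occur has probability at least $\eps$. Hence $\Pr[Y]\ge\alpha\eps\theta$. On $Y$, give bidder $i$ each such score $\sigma$ with probability
\[
\frac{e(\sigma)}{\E[(\sigma-r_i)\one_Y]},
\]
and leave her score at $r_i$ otherwise. By \eqref{eq:sigma}, these probabilities sum to at most
\[
\frac{\delta\theta}{(\eps\alpha/2)\,\alpha\eps\theta}=1 .
\]
They contribute exactly $-e(\sigma)$ to the bias at $\sigma$. All biases are now zero.

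\medskip\noindent\emph{Step 3: Incentives.}
Step~2 changes a score only in correction mode with an active crowd. Two crowd members then have products strictly above $(1-\eps)A\ge Q-2\eps$, and crowd members' scores are never changed. By \eqref{eq:sigma}, a bidder whose score is changed has a product of at most $Q-2\eps$, both before and after the change. So at every bid profile, the winner and the price in correction mode are those under the default scores.

Now condition on the draw and on the coins of Step~1. If the draw is regular, the outcome as a function of the bids is the priority rule. Otherwise it is the outcome of the click-through auction with a fixed score vector. Both are truthful.
\end{proof}

\begin{lemma}[Performance]\label{lem:perf}
The objective of the policy is at least $\E[\Phi]-12\eps$.
\end{lemma}

\begin{proof}
\emph{Step 1: Typical draws.}
Call a draw \emph{typical} if it is in main mode, $r_{(m)}\ge u$, the $m$ samples are distinct, and none of them is in the top $m$. We use \eqref{eq:u}, the bound $\pi_j\le\delta/\eps$, and the independence of the crowd. A draw fails to be typical with probability at most
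\[
(\eps+\alpha)+(2\eps+\delta)+m^2\delta/\eps+m\delta\le4\eps .
\]
Revenue and welfare are nonnegative, and $\Phi\le1$. It therefore suffices to show that, conditional on any typical draw, the expected objective is at least $\E[\Phi\mid r]-8\eps$. Fix such a draw.

Let $V$ be the event that at least two crowd members and at least two of the top $m$ have high values. A set of $m/2$ bidders contains no high value with probability at most $(1-q)^{m/2}\le\eps/2$. Splitting each of the two groups in half gives $\Pr[V]\ge1-2\eps$.

We use two further facts. First, welfare is never below revenue. Second, if the second-highest product is $t$, then the revenue is at least $t-\alpha$. Indeed, either the winner's score is at most her CTR, and the revenue is at least $t$, or her score is $\alpha$, and $t\le\alpha$.

\medskip\noindent\emph{Step 2: Draws with $a>Q-2\eps$.}
Since $Q-2\eps>\alpha$, we have $a=(1+\eps)r_{(m)}$, and so $r_{(m)}>Q-3\eps$. The scores are $U$. On $V$, the second-highest product is at least $(1-\eps)r_{(m)}$. The revenue is then at least $Q-5\eps\ge\Phi-5\eps$, and the expected objective is at least $\E[\Phi\mid r]-7\eps$.

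\medskip\noindent\emph{Step 3: A comparison for the remaining draws.}
These draws are regular. Say that $i$ is \emph{served} if $h_i(v_i)>\max_{j\ne i}h_j(v_j)$. One bidder is served if some $h_j(v_j)$ is positive, and nobody is served otherwise. Given $v_{-i}$, a bidder with a weight $c_i$ is served exactly when
\[
c_i\varphi_i(\hat v_i)>\max\{a,\ \max_{j\ne i}h_j(v_j)\}.
\]
If this is possible, it happens exactly when $\hat v_i\ge z_i$, for a threshold $z_i=z_i(v_{-i})$ of the kind in Lemma~\ref{lem:virtual}(a). If $i$ is served, let
\[
B=r_i\big(\lambda z_i+(1-\lambda)\hat v_i\big),\qquad B'=r_i\varphi_i(\hat v_i).
\]
If nobody is served, let $B=B'=a$. Then $0\le B\le1$, and $\E[B]=\E[B']$ by Lemma~\ref{lem:virtual}(a).

We have $B'\ge\max\{a,\max_jh_j(v_j)\}$. Moreover, every bidder $j$ satisfies
\[
r_j\varphi_j(\hat v_j)^+\le\max\{a,h_j(v_j)\}+3\eps .
\]
This is immediate if $r_j\le a$ or $r_j\le3\eps$, and it follows from $c_j\ge r_j-3\eps$ otherwise. Hence $\E[B]\ge\E[\Phi\mid r]-3\eps$.

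\medskip\noindent\emph{Step 4: On $V$, the objective is at least $B-3\eps$.}
On $V$ the crowd is active. Crowd members have $L_j\ge\alpha$, and the top $m$ have $L_j\ge r_{(m)}$. So for every $i$,
\[
T_i:=\max_{j\ne i}L_jv_j\ \ge\ (1-\eps)\max\{r_{(m)},\alpha\}\ \ge\ (1-2\eps)a .
\]
All scores are at least $L$, so the second-highest product is at least $a-2\eps$. If nobody is served, the revenue is thus at least $a-3\eps=B-3\eps$.

If $i$ is served, she wins. Another bid $\beta$ gives her the strictly highest priority only if $a\beta>T_i$ or $h_i(\beta)>\max_{j\ne i}h_j(v_j)$. The first requires $\beta>1-2\eps$, and the second requires $\beta>z_i$. She therefore pays at least $z_i-2\eps$ per click. Since $v_i\ge\hat v_i$, the objective is at least $B-2\eps$.

Altogether, the expected objective is at least $\E[B]-3\eps-2\eps\ge\E[\Phi\mid r]-8\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
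By Lemmas~\ref{lem:virtual}, \ref{lem:cal} and~\ref{lem:perf}, for every $\lambda\in[0,1]$ some truthful calibrated policy has an objective at least that of $M$ minus $13\eps$.

The pairs $(\Rev(x),\Wel(x))$ of truthful calibrated policies form a convex set. Suppose that this set misses the quadrant
\[
[\Rev(M)-14\eps,\infty)\times[\Wel(M)-14\eps,\infty).
\]
Then a line separates the two sets, and its normal is nonnegative, so we can write it as $(\lambda,1-\lambda)$. For this $\lambda$, every truthful calibrated policy has an objective at most that of $M$ minus $14\eps$. This is a contradiction.
\end{proof}

\section{Symmetric Environments and Small Markets}\label{sec:beyond}

\subsection{Uniform Convergence in Symmetric Environments}

The error in Theorem~\ref{thm:main} is additive, so it is informative when the best match is typically comparable to the largest possible CTR. Symmetry removes this qualification. It is enough that each bidder have many peers.

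\begin{corollary}[Markets with Peers]\label{cor:sym}
Let $\eps$, $q$ and $m$ be as in Theorem~\ref{thm:main}. In place of the bound on $\delta_m$, suppose that the bidders are divided into groups of size at least $8m^3/\eps^6$, and that $G$ is invariant under permutations within each group. Then the conclusion of the theorem holds with $14\eps\,\E[r_{(1)}]$ in place of $14\eps$.

In particular, fix any value distribution $F$ with bounded support and positive mean. In symmetric environments with values drawn from $F$, truthful calibrated policies earn a fraction of the optimal revenue that tends to $1$ as $n\to\infty$, uniformly over all exchangeable priors $G$.
\end{corollary}

\begin{proof}
The prior is a mixture of uniform distributions on orbits of CTR vectors under these permutations. On an orbit, $r_{(1)}$ equals a constant $\rho$. If $\rho=0$, use full disclosure. Otherwise divide the CTRs by $\rho$. Members of a group are equally likely to be in the top $m$, so $\delta_m\le\eps^6/(8m^2)$ on the orbit. The construction applies, and after scaling back its objective is at least $\E[\Phi\mid\text{orbit}]-12\eps\rho$.

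Now use on each orbit its own policy. Biases add across orbits, and the orbit does not depend on the bids, so the combined policy is calibrated and truthful. Its objective is at least $\E[\Phi]-12\eps\,\E[r_{(1)}]$. Lemma~\ref{lem:virtual}(b) and the same separation argument give the first claim.

For the second claim, scale $F$ so that the top of its support is $1$. Then for every $\eps$ we can take $q=\Pr[v_i>1-\eps]>0$. Let $R_F>0$ be the monopoly revenue of $F$. Offering the monopoly price to the first-ranked bidder earns $R_F\,\E[r_{(1)}]$. So for $n\ge8m^3/\eps^6$, the relative loss is at most $14\eps/R_F$.
\end{proof}

For uniform values we have $q=\eps$, and the relative loss is $O\big(n^{-1/9}(\ln n)^{1/3}\big)$ for every exchangeable prior.

\subsection{Neither Hypothesis Can Be Dropped}

When the CTR vector is deterministic, calibration forces $s=r$ at every bid profile. The seller then has no choice to make, and this yields two counterexamples.

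First, let $r=(1,1,0,\dots,0)$ and let the values be uniform. The condition on the values holds, but $\delta_m=1$. The auction earns $1/3$, while a reserve price of $1/2$ earns $5/12$.

Second, let $r=(1,\dots,1)$, and let each value be $1$ with probability $1/n$ and $0$ otherwise. Now $\delta_m\to0$ for every fixed $m$, but $q=1/n$. The revenue tends to $1-2/e$, while the optimal revenue tends to $1-1/e$.

\section{Conclusion}

In a large market, a seller who controls the click-through predictions loses almost nothing by being confined to a second-price auction without reserves and to exactly calibrated scores. The scores can supply the reserve price, the ranking by virtual values and the ironing, and truthful bidding remains a dominant strategy. For an advertiser or a regulator, this means that a calibration test gives little assurance about which auction is really being run, even if it is passed at every bid profile.

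Our policy is calibrated over all impressions, as in \citet{BDPZ}. It is not in general calibrated on the impressions that a bidder wins, the notion studied by \citet{MM}. It would be useful to know what the seller can achieve when both are required.

Three other questions remain open. The first is the true rate of convergence, which our first example suggests may be much faster. The second is the optimal policy in small markets. The third is the extension to several slots, where fixed scores no longer make the auction truthful, so that the donor and correction modes would need a new design.

\appendix
\section{Virtual Values for Rounded Distributions}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:virtual}]
Fix a bidder and drop her index. Let $z_1<\dots<z_K$ be the support of $\hat v$, and set
\[
k_l=\Pr[\hat v\ge z_l],\qquad
J_l=\E\big[(\lambda z_l+(1-\lambda)\hat v)\one\{\hat v\ge z_l\}\big],
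\]
with $k_{K+1}=J_{K+1}=0$. Let $\bar J$ be the least concave majorant of the points $(k_l,J_l)$. Let $\varphi(z_l)$ be its slope on $[k_{l+1},k_l]$. Then $\varphi$ is nondecreasing, and
\[
\E[\varphi(\hat v)\one\{\hat v\ge z_l\}]=\bar J(k_l).
\]

\medskip\noindent\emph{Step 1: Part (a) and the bound $\varphi(z)\le z$.}
If $l=1$ or $\varphi(z_{l-1})<\varphi(z_l)$, then $k_l$ is an endpoint or a kink of $\bar J$, so $\bar J(k_l)=J_l$. This gives (a). For such an index,
\[
\varphi(z_l)\le\frac{J_l-J_{l+1}}{k_l-k_{l+1}}\le z_l .
\]
Every other point of the support has the same virtual value as a lower point of this kind. So $\varphi(z)\le z$ throughout.

\medskip\noindent\emph{Step 2: Upper sets.}
Let $H$ be an upper set of the support of $v$, with infimum $t$ and probability $k>0$. Choose $l$ with $k_{l+1}<k\le k_l$. Up to a null set, the event $v\in H$ consists of the event $\hat v>z_l$ and a nonempty part of the event $\hat v=z_l$. Hence $t\le z_l+\eps$, and
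\[
\E\big[(\lambda t+(1-\lambda)v)\one_H\big]\le\E\big[(\lambda z_l+(1-\lambda)\hat v)\one_H\big]+\eps k .
\]
The first term on the right is an affine function of $k$ on $[k_{l+1},k_l]$. It equals $J_l$ at $k_l$ and is at most $J_{l+1}$ at $k_{l+1}$. It is therefore at most $\bar J(k)=\E[\varphi(\hat v)\one_H]$. Thus
\begin{equation}\label{eq:upper}
\E\big[(\lambda t+(1-\lambda)v)\one_H\big]\le\E\big[(\varphi(\hat v)+\eps)\one_H\big].
\end{equation}

\medskip\noindent\emph{Step 3: Part (b).}
In a mechanism, let $y(v)$ and $P(v)$ be the bidder's interim expected clicks and payment. By the standard characterization of \citet{Myerson}, incentive compatibility and individual rationality imply that $y$ is nondecreasing and that
\[
P(v)\le\int_0^{y(v)}t(\xi)\,d\xi,
\]
where $t(\xi)$ is the infimum of the values in the support at which $y>\xi$. Apply \eqref{eq:upper} to $H=\{y>\xi\}$ and integrate over $\xi$. This gives
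\[
\E\big[\lambda P(v)+(1-\lambda)v\,y(v)\big]\le\E\big[(\varphi(\hat v)+\eps)\,y(v)\big].
\]
Summing over the bidders, the objective is at most
\[
\E\sum_i\big(\varphi_i(\hat v_i)+\eps\big)\,r_i\,\one\{i\text{ wins}\}\ \le\ \E[\Phi]+\eps\,\E[r_{(1)}].\qedhere
\]
\end{proof}

\end{document}
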